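\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}_2}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Manuilov's asymptotic representation]{Manuilov's asymptotic
representation of the reduced $C^*$-algebra of a free group: an
elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Manuilov's theorem that the
representations of Pimsner--Voiculescu and of Haagerup--Thorbj\o
rnsen can be assembled into an asymptotic representation of
$C^*_r(\F)$. It uses neither exactness nor tensor products of
$C^*$-algebras. They are replaced by the fact that an operator $T$
is compact whenever $T^*T$ is.
\end{abstract}

\maketitle

\section{Introduction}

Asymptotic representations are the asymptotic homomorphisms, in
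the sense of A.~Connes and N.~Higson \cite{CH}, with values in
$\mathbb B(H)$. V.~Manuilov \cite[Theorem 2]{M} obtained one for
the reduced $C^*$-algebra of the free group $\F$ by tensoring a
path $(\pi_s)$ of representations due to M.~Pimsner and
D.~Voiculescu \cite{PV} with a sequence $(\sigma_n)$ due to
U.~Haagerup and S.~Thorbj\o rnsen \cite{HT}. The difficulty is to
show that the norm convergence of $\sigma_n$ to the regular
representation $\lambda$ survives tensoring with $\pi_s$.

We know of two earlier ways to do this. The proof in \cite{M}
shows that $\pi_s$ generates an exact $C^*$-algebra, using
exactness of $C^*_r(\F)$ and permanence theorems of E.~Kirchberg.
A shorter argument, the closest to ours, was found by K.~Thomsen
\cite{Th} in the setting of extensions by a stable $C^*$-algebra
$B$. We follow its presentation by J.~A.~Seebach and K.~Thomsen
\cite[proof of Theorem 2.2]{ST}. There $\pi_s$ is split into
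$\pi_0$ and a compact remainder. The norm of the term coming from
the remainder is computed through the isomorphism
$(M(B)\otimes\K)/(B\otimes\K)\cong (M(B)/B)\otimes\K$ and an
isometric embedding of $C^*_r(\F)\otimes\K$ into this algebra.
Fell's absorption principle then gives a bound by three times the
reduced norm. Thus both arguments first extend the convergence of
$\sigma_n$ to polynomials with operator coefficients, taken from
an exact $C^*$-algebra in one case and from the algebra $\K$ of
compact operators in the other; cf.\ \cite[Lemmas 2.16 and
2.18]{vH}.

The purpose of this note is to remove that step. We look only at
the kernel $J$ of $\lambda$ in the full group $C^*$-algebra, and
show that $\pi_s\otimes(\oplus_n\sigma_n)$ maps $J$ to compact
operators. The convergence of $\sigma_n$ is used with scalar
coefficients only, and no norm in a tensor product $C^*$-algebra,
or in a quotient of one, has to be evaluated. The theorem then
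follows because the tails of a compact operator tend to zero.

The comparison of $\pi_s$ with $\pi_0$, with Fell's principle
applied in each of the two tensor factors, is shared with
Thomsen's argument. The use of this principle together with the
path $(\pi_s)$ goes back to J.~Cuntz \cite{C}. Multiplication by a
positive definite function, which we also use, is a standard tool,
cf.\ \cite{H}. Our contribution is the way these are combined in
the proof of Proposition \ref{compact}.

\section{Compact perturbations of the regular representation}

Put $A=C^*(\F)$ and $J=\ker\lambda\subset A$, so that
$A/J=C^*_r(\F)$. Group representations are unitary, and we
identify them with their extensions to $A$. In particular,
$\pi\otimes\tau$ is the representation of $A$ determined by
$g\mapsto\pi(g)\otimes\tau(g)$, $g\in\F$.

For any representation $\tau$, the unitary $\delta_h\otimes
v\mapsto\delta_h\otimes\tau(h)v$ intertwines $\lambda\otimes 1$
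with $\lambda\otimes\tau$. This is Fell's absorption principle
\cite{F}, and it gives
\begin{equation}\label{fell}
(\lambda\otimes\tau)(J)=0,\qquad(\tau\otimes\lambda)(J)=0.
\end{equation}

Let $(\pi_s)_{s\in[0,1]}$ be any family of representations of $\F$
on $l^2(\F)$ such that
\begin{enumerate}
\item[(i)] $\pi_0=\lambda$;
\item[(ii)] $\pi_1$ is the direct sum of the trivial character and
two copies of $\lambda$;
\item[(iii)] for each $g\in\F$, the operator $\pi_s(g)$ depends
continuously in norm on $s$;
\item[(iv)] $\pi_s(g)-\pi_0(g)\in\K$ for all $g$ and $s$.
\end{enumerate}
Such a family exists by \cite{PV}. By (i) and (iv), the next
statement applies to each $\pi_s$.

\begin{prop}\label{compact}
Let $\pi$ be a representation on $l^2(\F)$ with
$\pi(g)-\lambda(g)\in\K$ for all $g\in\F$. If a representation
$\sigma$ maps $J$ to compact operators, then so does
$\pi\otimes\sigma$.
\end{prop}

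\begin{proof}
Let $x\in J$ and $X=(\pi\otimes\sigma)(x)$. Given a unit vector
$\xi\in l^2(\F)$, write $Vv=\xi\otimes v$, and define a linear map
$m$ on $\mathbb C[\F]$ by $m(g)=\langle\pi(g)\xi,\xi\rangle g$.
Then
$$
\tau(m(a))=V^*(\pi\otimes\tau)(a)V
$$
for every representation $\tau$. Hence $m$ is contractive for the
norm of $A$, and both $m$ and this identity extend to $A$. The
case $\tau=\lambda$ shows, by (\ref{fell}), that $m(J)\subset J$.
The case $\tau=\sigma$ then shows that
$$
(XV)^*(XV)=\sigma(m(x^*x))
$$
is compact. So $XV$ is compact, and so is $XVV^*=X(p\otimes 1)$,
where $p$ is the projection onto $\mathbb C\xi$. Rank one
projections span a dense subspace of $\K$, hence $X(K\otimes 1)$
is compact for every compact $K$.

Taking $K=\pi(g)-\lambda(g)$ and multiplying on the right by
$1\otimes\sigma(g)$, we see that
$$
X\bigl((\pi\otimes\sigma)(a)-(\lambda\otimes\sigma)(a)\bigr)
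$$
is compact for $a=g\in\F$. By linearity and continuity it is
compact for all $a\in A$. For $a=x^*$ it equals $XX^*$, by
(\ref{fell}). Therefore $X$ is compact.
\end{proof}

\section{The asymptotic representation of $C^*_r(\F)$}

Let $\sigma_n$, $n\geq 1$, be any representations of $\F$ on
non-zero finite-dimensional spaces $H_n$ such that
\begin{equation}\label{ht}
\limsup_{n\to\infty}\|\sigma_n(a)\|=\|\lambda(a)\|,\qquad
a\in\mathbb C[\F].
\end{equation}
They exist by \cite{HT}. Put $H=\oplus_nH_n$ and
$\sigma=\oplus_n\sigma_n$. Both sides of (\ref{ht}) are seminorms
dominated by the norm of $A$, so (\ref{ht}) holds for all $a\in
A$. As each $H_n$ is finite-dimensional, it follows that
\begin{equation}\label{sigmaJ}
\sigma(J)\subset\K.
\end{equation}

Manuilov's family acts on $l^2(\F)\otimes H$. For $t\in[n,n+1]$,
$n=0,1,\ldots$, it is given by\footnote{In \cite{M} the moving
index is printed as $t-n$. It has to run from $1$ to $0$ for the
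definitions to agree at integer $t$. Our proof of (\ref{norm})
does not depend on its direction.}
$$
\rho_t=\bigoplus_{k\leq n}(\pi_0\otimes\sigma_k)\ \oplus\
(\pi_{n+1-t}\otimes\sigma_{n+1})\ \oplus\ \bigoplus_{k\geq
n+2}(\pi_1\otimes\sigma_k).
$$
The maps $t\mapsto\rho_t(a)$ and $s\mapsto(\pi_s\otimes\sigma)(a)$
are norm-continuous for $a\in\mathbb C[\F]$ by (iii), and for all
$a\in A$ by uniform approximation.

A family of maps $(\varphi_t)_{t\geq 0}$ from a $C^*$-algebra to
the bounded operators on a Hilbert space is an {\it asymptotic
representation} if each $t\mapsto\varphi_t(b)$ is norm-continuous
and the operators
\begin{equation}\label{defects}
\begin{gathered}
\varphi_t(b+\alpha c)-\varphi_t(b)-\alpha\varphi_t(c),\\
\varphi_t(bc)-\varphi_t(b)\varphi_t(c),\qquad
\varphi_t(b^*)-\varphi_t(b)^*
\end{gathered}
\end{equation}
tend to zero in norm as $t\to\infty$, for all elements $b,c$ and
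all $\alpha\in\mathbb C$. Let $\chi:C^*_r(\F)\to A$ be any map
with $\lambda(\chi(b))=b$. One may take it continuous \cite{BG},
as is done in \cite{M}.

\begin{thm}[Manuilov]\label{main}
The maps $\varphi_t=\rho_t\circ\chi$ form an asymptotic
representation of $C^*_r(\F)$, and
\begin{equation}\label{norm}
\lim_{t\to\infty}\|\rho_t(a)\|=\|\lambda(a)\|\quad\text{for all }
a\in C^*(\F).
\end{equation}
\end{thm}

\begin{proof}
Let $x\in J$. By (\ref{sigmaJ}) and Proposition \ref{compact},
$X_s=(\pi_s\otimes\sigma)(x)$, $s\in[0,1]$, is a continuous path
of compact operators. The projections $Q_n$ onto
$l^2(\F)\otimes(\oplus_{k>n}H_k)$ decrease strongly to zero, so
$\|Q_nX_s\|$ decreases to zero, uniformly in $s$ by Dini's
theorem. For $t\in[n,n+1]$, the first $n$ summands of $\rho_t(x)$
vanish by (\ref{fell}), and each of the others is a direct summand
of some $Q_nX_s$. Thus
\begin{equation}\label{zero}
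\|\rho_t(x)\|\leq\sup\nolimits_{s}\|Q_nX_s\|\to 0\qquad\text{as }
t\to\infty.
\end{equation}
Each operator in (\ref{defects}) has the form $\rho_t(x)$ with
$x\in J$ independent of $t$; for instance,
$x=\chi(bc)-\chi(b)\chi(c)$ for the second one. So $(\varphi_t)$
is an asymptotic representation.

For $a\in A$, (\ref{zero}) also gives
$$
\limsup_{t\to\infty}\|\rho_t(a)\|\leq\inf_{x\in
J}\|a+x\|=\|\lambda(a)\|.
$$
For $t\geq 1$ we have $\|\rho_t(a)\|\geq\|\lambda(a)\|$, since
$\rho_t$ contains $\lambda\otimes\sigma_1$, a multiple of
$\lambda$.
\end{proof}

\section{Applications}

\subsection{The Haagerup--Thorbj\o rnsen extension}

Since $(\rho_t)$ is the family considered in \cite{M}, the
applications given there, to extensions and to asymptotic tensor
norms, can draw on the proof above. We recall the first of them,
which is the only place where we use (ii). Let $q$ denote the
quotient map onto the Calkin algebra. By (\ref{sigmaJ}), there is
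a $*$-homomorphism $\beta$ on $C^*_r(\F)$ with
$\beta\circ\lambda=q\circ\sigma$. It is the Busby invariant of the
non-invertible extension of \cite{HT}.

\begin{cor}[\cite{M}]
There is a split extension $\beta_0$ such that
$\beta\oplus\beta_0$ lifts to an asymptotic representation. In
particular, $\beta$ is semi-invertible.
\end{cor}

\begin{proof}
By (ii) and Fell's principle, $\rho_0=\pi_1\otimes\sigma$ can be
identified with $\sigma\oplus\lambda^{(\infty)}$, where
$\lambda^{(\infty)}$ is the countably infinite multiple of
$\lambda$. Let $\beta_0$ be the split extension defined by
$\lambda^{(\infty)}$. For $g\in\F$, the difference
$\rho_t(g)-\rho_0(g)$ has finitely many non-zero summands, and
they are compact by (iv). Hence $q\circ\rho_t=q\circ\rho_0$ on
$A$, and $q\circ\varphi_t=\beta\oplus\beta_0$ for every $t$.
\end{proof}

\subsection{Other groups}

Freeness was needed only for the existence of $(\pi_s)$ and
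$(\sigma_n)$. Proposition \ref{compact} holds, with the same
proof, for every discrete group, exact or not. So does Theorem
\ref{main}, for any path satisfying (i), (iii) and (iv) and any
sequence of finite-dimensional representations satisfying
(\ref{sigmaJ}). Thomsen's argument likewise does not depend on
exactness of the group. It is applied in \cite{ST} to free
products of amenable groups and in \cite{MT} to certain
amalgamated free products.

\begin{thebibliography}{99}

\bibitem{BG} R.~G.~Bartle, L.~M.~Graves, {\it Mappings between
function spaces}, Trans. Amer. Math. Soc. {\bf 72} (1952),
400--413.

\bibitem{CH} A.~Connes, N.~Higson, {\it D\'eformations, morphismes
asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris
S\'er. I Math. {\bf 311} (1990), 101--106.

\bibitem{C} J.~Cuntz, {\it $K$-theoretic amenability for discrete
groups}, J. Reine Angew. Math. {\bf 344} (1983), 180--195.

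\bibitem{F} J.~M.~G.~Fell, {\it Weak containment and induced
representations of groups}, Canad. J. Math. {\bf 14} (1962),
237--268.

\bibitem{H} U.~Haagerup, {\it An example of a non nuclear
$C^*$-algebra, which has the metric approximation property},
Invent. Math. {\bf 50} (1979), 279--293.

\bibitem{HT} U.~Haagerup, S.~Thorbj\o rnsen, {\it A new
application of random matrices: $\operatorname{Ext}(C^*_{\rm
red}(F_2))$ is not a group}, Ann. of Math. {\bf 162} (2005),
711--775.

\bibitem{vH} R.~van Handel, {\it The strong convergence
phenomenon}, arXiv:2507.00346.

\bibitem{M} V.~Manuilov, {\it Asymptotic representations of the
reduced $C^*$-algebra of a free group: an example},
arXiv:0712.3564.

\bibitem{MT} V.~Manuilov, K.~Thomsen, {\it Semi-invertible
extensions of $C^*$-algebras}, arXiv:1005.1999.

\bibitem{PV} M.~Pimsner, D.~Voiculescu, {\it $K$-groups of reduced
crossed products by free groups}, J. Operator Theory {\bf 8}
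(1982), 131--156.

\bibitem{ST} J.~A.~Seebach, K.~Thomsen, {\it Extensions of the
reduced group $C^*$-algebra of a free product of amenable groups},
arXiv:0902.3375.

\bibitem{Th} K.~Thomsen, {\it All extensions of $C^*_r(\mathbb
F_n)$ are semi-invertible}, Math. Ann. {\bf 342} (2008), 273--277.

\end{thebibliography}

\end{document}
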